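\documentclass[a4paper,10pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\diamond$\bigskip}

\def\Ext{\mathsf{Ext}}
\def\Hom{\mathsf{Hom}}
\def\RHom{\mathsf{RHom}}
\def\End{\mathsf{End}}
\def\Tor{\mathsf{Tor}}
\def\add{\mathsf{add}}
\def\op{\mathsf{op}}
\def\Db{\mathsf{D}^b}
\def\NN{\mathcal{N}}
\def\Lt{\otimes^{\mathsf L}}

\begin{document}
\sf

\title{The strong and the generalized Nakayama conditions are not derived invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the validity of the strong Nakayama conjecture, or of the generalized one, for a given finite dimensional algebra is neither a derived invariant nor left-right symmetric. We also disprove a conjecture of T. Cruz and R. Marczinzik on Gorenstein projective bimodules. The proofs use a description of the complexes of infinite grade over a tensor algebra, and tilting modules built from the counterexample to Tachikawa's second conjecture obtained by OpenAI.
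\end{abstract}

\section{\sf Introduction}

A finite dimensional algebra $A$ satisfies the strong Nakayama condition if $\Ext^*_A(X,A)\neq 0$ for every non zero finite dimensional left module $X$. It satisfies the generalized Nakayama condition if this holds for the simple modules. The purpose of this paper is to decide whether these conditions depend only on the derived category of $A$, and whether they depend on the side. All the answers are negative.

In 1975 M. Auslander and I. Reiten \cite{AR} conjectured that every algebra satisfies the generalized condition. For the strong one see \cite{JANS,CF}. Both follow from the finiteness of the finitistic dimension of $A^\op$, which is a derived invariant by S. Pan and C. Xi \cite{PANXI}. Generation by injectives, a further sufficient condition, is a derived invariant as well \cite{RICKARD2019}. In September 2026 OpenAI \cite{OPENAI} constructed a non projective module without self-extensions over a symmetric algebra, and deduced that the Nakayama conjectures are false. Hence the two conditions do divide algebras into classes, and it has to be determined whether derived equivalences respect these classes. To our knowledge this was not known.

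In Section \ref{tensor} we consider the bounded complexes $X$ such that $\RHom_A(X,A)$ vanishes. We show that for a suitable tensor algebra they are precisely the ones induced from the base algebra. In Section \ref{arrows} we infer that deleting arrows which occur in no relation has no effect on the strong condition, and we find its exact effect on the generalized one.

The main result is in Section \ref{derived}. It provides three derived equivalent algebras: the first satisfies the strong condition on both sides, the second satisfies the generalized condition but not the strong one, and the third does not satisfy the generalized condition, although its opposite satisfies the strong one. The proof measures how far the above complexes are from being modules. Each of a series of tilts raises this measure by one on the left and lowers it by one on the right.

In Section \ref{examples} we first show that a set of new arrows can repair the generalized condition. Then we give a counterexample to \cite[Conjecture 7.2]{CM}, which predicts that being Gorenstein projective as a bimodule is a derived invariant of an algebra.

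All our examples start from the module of \cite{OPENAI}, of which we use only the existence. We do not give an independent counterexample to the Nakayama conjectures. The description of added arrows by a tensor algebra is due to C. Cibils, M. Lanzilotta, E.N. Marcos and A. Solotar \cite{CLMS}. For the finitistic dimension, arrow removal was studied by E.L. Green, C. Psaroudakis and \O. Solberg \cite{GPS}. The tilting modules that we use are of a classical kind, see \cite{APR,RS,HUXI}, and \cite{BL} for their behaviour under one-point extensions. Global implications between the homological conjectures are obtained in \cite{EM}; here we are concerned with one algebra at a time.

We do not know whether a non selfinjective algebra of infinite dominant dimension can be derived equivalent to an algebra which satisfies the strong condition.

\section{\sf Null complexes and tensor algebras}\label{tensor}

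Let $k$ be a field and let $D=\Hom_k(-,k)$. Algebras and modules are finite dimensional, and modules are left modules unless otherwise stated. We write $\Db(A)$ for the bounded derived category of $A$-modules. The \emph{amplitude} of a non zero complex is the difference between the largest and the smallest degree in which it has cohomology.

\begin{defi}
A complex $X\in\Db(A)$ is \emph{null} if $\RHom_A(X,A)=0$. Null complexes form a thick subcategory $\NN(A)$ of $\Db(A)$. We denote by $\mu(A)$ the least amplitude of a non zero null complex, and we set $\mu(A)=\infty$ if $\NN(A)=0$.
\end{defi}

Thus $A$ satisfies the strong Nakayama condition if and only if $\mu(A)>0$. It satisfies the generalized condition if and only if no simple module is null. The following facts are well known; the second one goes back to \cite{JANS}.

\begin{prop}\label{basic}
A triangle equivalence $\Db(A)\to\Db(A')$ restricts to an equivalence $\NN(A)\to\NN(A')$. If $\NN(A)\neq 0$, then $A^\op$ has infinite finitistic dimension.
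\end{prop}

\begin{proof}
A complex is null if and only if it has no non zero morphism to a perfect complex. A triangle equivalence preserves perfect complexes \cite{RICKARD1989}, which gives the first claim.

Let $P$ be the minimal projective resolution of a non zero null complex $X$. It is unbounded, since $X$ is not perfect. Then $\Hom_A(P,A)$ is an exact minimal complex of projective right modules, which is bounded on the left only. The cokernels of its differentials have arbitrarily large finite projective dimensions.
\end{proof}

For a $B$-bimodule $N$ we write $N^j$ for its $j$-th tensor power over $B$, with $N^0=B$. The tensor algebra is $T_B(N)=\bigoplus_{j\geq 0}N^j$.

\begin{defi}\label{bounded}
The $B$-bimodule $N$ is \emph{bounded} if
\begin{itemize}
\item[(a)] $N$ has finite projective dimension as a bimodule,
\item[(b)] $\Tor^B_i(N^j,N^l)=0$ for all $i,j,l\geq 1$,
\item[(c)] $N^j=0$ for $j$ large.
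\end{itemize}
\end{defi}

These conditions are left-right symmetric. They are modelled on the bounded extensions of \cite{CLMS2022}.

\begin{theo}\label{induction}
Let $N$ be a bounded $B$-bimodule and let $T=T_B(N)$. The functor $F=T\Lt_B-$ restricts to an equivalence $\NN(B)\to\NN(T)$. In $\Db(B)$ we have
\begin{equation}\label{formula}
FX\simeq\bigoplus_{j\geq 0}N^j\Lt_BX.
\end{equation}
\end{theo}

\begin{proof}
Formula (\ref{formula}) comes from the decomposition of $T$ as a $B$-bimodule.

Let $X\in\Db(B)$. The complex $(B\otimes_kB)\otimes_BX=B\otimes_kX$ is perfect, hence so is $N\Lt_BX$ by (a). By (b) we have $N^j\Lt_BX\simeq N\Lt_B(N^{j-1}\Lt_BX)$, so this complex is perfect for all $j\geq 1$. By (c), $FX$ is the direct sum of $X$ and a perfect complex over $B$. In particular $FX$ is bounded, and $T$ is perfect as a left $B$-module.

If $X$ is null, then $\RHom_T(FX,T)\simeq\RHom_B(X,T)=0$, that is $FX$ is null. Moreover, for any $X'\in\Db(B)$,
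$$\Hom_{\Db(T)}(FX,FX')\simeq\Hom_{\Db(B)}(X,FX')\simeq\Hom_{\Db(B)}(X,X').$$
Hence $F$ is fully faithful on $\NN(B)$.

It remains to prove that every $Y\in\NN(T)$ is in the image. Regard $B$ as the quotient of $T$ by its positive part. There are exact sequences
$$0\to T\otimes_BN\to T\to B\to 0,\qquad 0\to N\otimes_BT\to T\to B\to 0$$
of $T\!-\!B$-bimodules and of $B\!-\!T$-bimodules respectively. They are the one-sided forms of the resolution in \cite[Section 2]{CLMS}. By (b), the tensor products in them agree with the derived ones. The first sequence shows that $B$ is a perfect left $T$-module. Let $G=B\Lt_T-$. The second sequence provides, for every $Z\in\Db(T)$, a natural triangle in $\Db(B)$
\begin{equation}\label{triangle}
N\Lt_BZ\longrightarrow Z\stackrel{\pi_Z}{\longrightarrow}GZ\longrightarrow (N\Lt_BZ)[1].
\end{equation}

Put $X=GY$. We have $\RHom_B(X,B)\simeq\RHom_T(Y,B)=0$, so $X$ is null. For $Z=Y$ the last term of (\ref{triangle}) is perfect, hence the last morphism is zero. Therefore there is $s:X\to Y$ in $\Db(B)$ with $\pi_Ys=1$.

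Let $s':FX\to Y$ be the morphism adjoint to $s$, so that $s'\eta=s$, where $\eta:X\to FX$ is the unit. The composite $\pi_{FX}\,\eta:X\to GFX$ is the canonical isomorphism, and
$$G(s')\,\pi_{FX}\,\eta=\pi_Y\,s'\,\eta=1.$$
Hence $G(s')$ is an isomorphism, and the cone $Z$ of $s'$ satisfies $GZ=0$. By (\ref{triangle}), $Z\simeq N\Lt_BZ$ in $\Db(B)$. Iterating and using (b) and (c), we get $Z=0$. Thus $Y\simeq FX$.
\end{proof}

\begin{coro}\label{simple}
In this situation, $T$ has a null simple module if and only if $B$ has a null simple module $S$ such that $N\Lt_BS=0$.
\end{coro}

\begin{proof}
The positive part of $T$ is a nilpotent ideal, so a $T$-module is simple if and only if it is simple over $B$. By (\ref{formula}), for $X\neq 0$ the complex $FX$ is a simple module if and only if $X$ is a simple module and $N^j\Lt_BX=0$ for all $j\geq 1$. By (b), the case $j=1$ implies the others.
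\end{proof}

\section{\sf Inert arrows}\label{arrows}

Let $A=kQ/\langle R\rangle$ be a bound quiver algebra, where $R$ is a minimal set of relations. An arrow $a$ has source $s(a)$ and target $t(a)$, and it lies in $t(a)As(a)$. As in \cite{CLMS}, an arrow is called \emph{inert} if it occurs in no element of $R$.

\begin{theo}\label{delete}
Let $E$ be a set of inert arrows of $A$, and let $B$ be the bound quiver algebra obtained by deleting them.
\begin{itemize}
\item[(1)] We have $\mu(A)=\mu(B)$. In particular $A$ satisfies the strong Nakayama condition if and only if $B$ does.
\item[(2)] The algebra $A$ satisfies the generalized Nakayama condition if and only if the vertex of every null simple $B$-module is the source of an arrow of $E$.
\end{itemize}
\end{theo}

\begin{proof}
By \cite[Section 3]{CLMS} we have $A\simeq T_B(N)$, where
$$N=\bigoplus_{a\in E}Bt(a)\otimes_k s(a)B.$$
All the bimodules $N^j$ with $j\geq 1$ are projective, and almost all are zero because $A$ is finite dimensional. Hence $N$ is bounded.

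For $j\geq 1$ the complex $N^j\Lt_BX$ is a direct summand of a sum of copies of $B\otimes_kX$. It has cohomology only in degrees where $X$ does. By (\ref{formula}), $X$ and $FX$ have the same amplitude, and (1) follows from Theorem \ref{induction}.

If $S$ is the simple $B$-module at a vertex $x$, then $N\Lt_BS\neq 0$ if and only if $x=s(a)$ for some $a\in E$. Corollary \ref{simple} gives (2).
\end{proof}

\section{\sf Derived equivalences}\label{derived}

From now on we assume that the field $k$ has the following property.

\begin{quote}
$(\ast)$ There are a symmetric $k$-algebra $\Sigma$ and a non projective $\Sigma$-module $M$ such that $\Ext^i_\Sigma(M,M)=0$ for all $i>0$.
\end{quote}

By \cite{OPENAI}, this holds for the rational function field $\mathbb F_2(q,H_1,H_2)$ and for all its extensions.

\begin{theo}\label{main}
For every $n\geq 0$ there are pairwise derived equivalent $k$-algebras $A_0,\dots,A_n$ and $A'$ with the following properties.
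\begin{itemize}
\item[(1)] $\mu(A_v)=v$ and $\mu(A_v^\op)=n-v$, for $0\leq v\leq n$.
\item[(2)] $A_0$ has no null simple module.
\item[(3)] $A'$ has a null simple module, and $\mu(A'^{\,\op})=n$.
\end{itemize}
\end{theo}

\begin{coro}\label{answer}
Neither the strong nor the generalized Nakayama condition is a derived invariant, and neither is left-right symmetric. For a given algebra, the generalized condition does not imply the strong one. The strong condition on both sides implies neither $\NN(A)=0$ nor the finiteness of the finitistic dimension on either side.
\end{coro}

\begin{proof}
Take $n=2$. Both $A_1$ and $A_1^\op$ satisfy the strong condition. The algebra $A_0$ satisfies the generalized condition but not the strong one. The algebra $A'$ satisfies neither, while its opposite satisfies both. Finally $\NN(A_1)$ and $\NN(A_1^\op)$ are non zero, so Proposition \ref{basic} applies.
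\end{proof}

The rest of this section is devoted to the proof of Theorem \ref{main}. We begin with some notation.

For $\Sigma$-modules $Z$ and $Z'$ we write $(Z,Z')=\Hom_\Sigma(Z,Z')$. We multiply morphisms from left to right, so that $(Z,Z)=\End_\Sigma(Z)^\op$. Choose exact sequences
\begin{equation}\label{cosyzygies}
0\to M_j\to I_j\to M_{j+1}\to 0\qquad (j\in\mathbb Z)
\end{equation}
with $M_0=M$ and $I_j$ projective, hence injective. No $M_j$ is projective. Shifting dimensions, we obtain
\begin{equation}\label{vanishing}
\Ext^m_\Sigma(M_i,M_j)\simeq\Ext_\Sigma^{m+j-i}(M,M)=0\qquad\mbox{for } m\geq 1 \mbox{ and } i\leq j.
\end{equation}

For an integer $v$, let $Y_v=\Sigma\oplus M_v$ and $\Lambda_v=(Y_v,Y_v)$. Let $e$ and $f$ be the idempotents of $\Lambda_v$ which correspond to $\Sigma$ and $M_v$. By (\ref{vanishing}), the sequences (\ref{cosyzygies}) give exact sequences of left and of right $\Lambda_v$-modules
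\begin{eqnarray}
0\to(Y_v,M_j)\to(Y_v,I_j)\to(Y_v,M_{j+1})\to 0&&(j\geq v),\label{left}\\
0\to(M_{j+1},Y_v)\to(I_j,Y_v)\to(M_j,Y_v)\to 0&&(j<v).\label{right}
\end{eqnarray}
Their middle terms belong to $\add\,\Lambda_ve$ and to $\add\,e\Lambda_v$ respectively.

\begin{lemm}\label{nullLambda}
A complex $X\in\Db(\Lambda_v)$ is null if and only if $eX$ is acyclic. A bounded complex $X$ of right modules is null if and only if $Xe$ is acyclic. On each side there is a null simple module.
\end{lemm}

\begin{proof}
Write $\Lambda=\Lambda_v$. Since $\Sigma$ is symmetric, $(Z,\Sigma)\simeq D(\Sigma,Z)$ naturally in $Z$. Thus $\Lambda e\simeq D(e\Lambda)$ is injective, and $\RHom_\Lambda(X,\Lambda e)\simeq D(eX)$. If $X$ is null, it follows that $eX$ is acyclic.

Conversely, the sequences (\ref{left}) splice to an injective resolution of $\Lambda f=(Y_v,M_v)$ with terms in $\add\,\Lambda e$. If $eX$ is acyclic, then $\Hom_\Lambda(X,I)$ is acyclic for each term $I$ of this resolution. As $X$ is bounded, $\RHom_\Lambda(X,\Lambda f)=0$, and $X$ is null. For right modules use (\ref{right}).

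The identity of $M_v$ does not factor through a projective module. Hence $\Lambda/\Lambda e\Lambda\neq 0$, and its simple modules are null.
\end{proof}

Fix $n\geq 0$. For $0\leq v\leq n$ we define
$$A_v=\left(\begin{array}{ccc}
k&(M_0,Y_v)&(M_0,M_n)\\
0&\Lambda_v&(Y_v,M_n)\\
0&0&k
\end{array}\right),$$
where the product is given by composition. We denote by $\omega$ and $\alpha$ the idempotents of the first and of the last diagonal entry, so that $1=\omega+e+f+\alpha$. Let $B_v=k\times\Lambda_v\times k$ be the diagonal subalgebra. Let
$$R=(M_0,Y_v),\qquad L=(Y_v,M_n),\qquad N=R\oplus L.$$
We view $N$ as a $B_v$-bimodule through its position in the matrix.

\begin{lemm}\label{istensor}
The bimodule $N$ is bounded and $A_v\simeq T_{B_v}(N)$.
\end{lemm}

\begin{proof}
By (\ref{right}) and (\ref{left}), the $\Lambda_v$-modules $R$ and $L$ have finite projective dimension. Since the outer factors of $B_v$ are $k$, this proves condition (a) of Definition \ref{bounded}. Explicitly, $R$ is projective for $v=0$, and for $v>0$ it has the projective resolution
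$$0\to(M_v,Y_v)\to(I_{v-1},Y_v)\to\cdots\to(I_0,Y_v).$$
For $Z\in\add\,Y_v$, composition is an isomorphism $(Z,Y_v)\otimes_{\Lambda_v}L\to(Z,M_n)$. Tensoring the resolution with $L$ therefore gives
$$0\to(M_v,M_n)\to(I_{v-1},M_n)\to\cdots\to(I_0,M_n).$$
By (\ref{vanishing}) this complex is a resolution of $(M_0,M_n)$. Hence, for every $v$, composition is an isomorphism $R\otimes_{\Lambda_v}L\to(M_0,M_n)$, and $\Tor_i^{\Lambda_v}(R,L)=0$ for $i\geq 1$.

We infer that $N^2=(M_0,M_n)=\omega N^2\alpha$. Since $N\omega=0=\alpha N$, we have $N^3=0$, and the remaining $\Tor$ spaces in (b) vanish. The statement follows.
\end{proof}

\begin{prop}\label{nullA}
The null complexes of left $A_v$-modules are the complexes $Z=A_v\Lt_{B_v}X$ with $X\in\NN(\Lambda_v)$. As complexes of vector spaces
$$\omega Z\simeq X[v],\qquad eZ\simeq 0,\qquad fZ\simeq X,\qquad \alpha Z\simeq 0.$$
The null complexes of right $A_v$-modules are the complexes $Z=X\Lt_{B_v}A_v$ with $X\in\NN(\Lambda_v^\op)$, and
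$$Z\omega\simeq 0,\qquad Ze\simeq 0,\qquad Zf\simeq X,\qquad Z\alpha\simeq X[n-v].$$
\end{prop}

\begin{proof}
We have $\NN(B_v)=\NN(\Lambda_v)$, because $\NN(k)=0$. Theorem \ref{induction} gives the first assertion, and (\ref{formula}) becomes $Z\simeq X\oplus(R\Lt_{\Lambda_v}X)$, where the second summand is $\omega Z$.

By Lemma \ref{nullLambda}, $eX$ is acyclic. Hence $fX\simeq X$, and $-\Lt_{\Lambda_v}X$ annihilates the middle terms of (\ref{right}). We get
$$(M_j,Y_v)\Lt_{\Lambda_v}X\simeq\left((M_{j+1},Y_v)\Lt_{\Lambda_v}X\right)[1]\qquad(j<v).$$
Since $(M_v,Y_v)=f\Lambda_v$, we conclude that $R\Lt_{\Lambda_v}X\simeq X[v]$.

On the right, $Z\simeq X\oplus(X\Lt_{\Lambda_v}L)$. In the same way (\ref{left}) gives $X\Lt_{\Lambda_v}L\simeq X[n-v]$.
\end{proof}

We next produce the derived equivalences. Recall that a tilting $A$-module $U$ of projective dimension at most one, with $\widetilde A=\End_A(U)^\op$, provides triangle equivalences
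$$\RHom_A(U,-):\Db(A)\to\Db(\widetilde A),\qquad -\Lt_AU:\Db(A^\op)\to\Db(\widetilde A^{\,\op}),$$
see \cite{HAPPEL}. The following exchange construction is standard, see \cite{RS,HUXI}.

\begin{lemm}\label{exchange}
Let $A=P'\oplus P''$ as a left module. Let $\varphi:P''\to P$ be a monomorphism with $P\in\add\,P'$, such that every morphism $P''\to P'$ factors through $\varphi$. Let $C$ be the cokernel of $\varphi$. Then $P'\oplus C$ is a tilting module of projective dimension at most one.
\end{lemm}

\begin{proof}
The sequence $0\to P''\to P\to C\to 0$ is a projective resolution of $C$. By hypothesis $\Ext^1_A(C,P')=0$. Since $C$ is a quotient of $P$ and $\Ext^2_A(C,-)=0$, we also have $\Ext^1_A(C,C)=0$. Adding $P'$ to the first two terms of the sequence gives the required coresolution of $A$.
\end{proof}

\begin{prop}\label{step}
For $0\leq v<n$, the algebras $A_v$ and $A_{v+1}$ are derived equivalent.
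\end{prop}

\begin{proof}
Put $A=A_v$. For a $\Sigma$-module $Z$, let $h(Z)$ be the left $A$-module given by the column with entries $(M_0,Z)$, $(Y_v,Z)$ and $0$. Then $h(\Sigma)=Ae$ and $h(M_v)=Af$, while $h(M_n)$ is a submodule of $A\alpha$. For $Z\in\add\,Y_v$ and any $Z'$, the functor $h$ induces isomorphisms
\begin{equation}\label{homs}
(Z,Z')\simeq\Hom_A(h(Z),h(Z')),\qquad (Z,M_n)\simeq\Hom_A(h(Z),A\alpha),
\end{equation}
and $\Hom_A(h(Z),A\omega)=0$. Indeed for $Z=Y_v$ these are instances of $\Hom_A(A(e+f),W)=(e+f)W$.

By (\ref{vanishing}) we have $\Ext^1_\Sigma(M_0\oplus Y_v,M_v)=0$, so that
\begin{equation}\label{hsequence}
0\to h(M_v)\stackrel{\varphi}{\longrightarrow}h(I_v)\longrightarrow h(M_{v+1})\to 0
\end{equation}
is exact. Since $v+1\leq n$, we also have $\Ext^1_\Sigma(M_{v+1},\Sigma\oplus M_n)=0$. By (\ref{homs}), every morphism from $Af$ to $A\omega\oplus Ae\oplus A\alpha$ factors through $\varphi$. Lemma \ref{exchange} shows that
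$$U=A\omega\oplus h(Y_{v+1})\oplus A\alpha$$
is a tilting module.

By left exactness of $\Hom$, applied to (\ref{cosyzygies}) and (\ref{hsequence}), the isomorphisms (\ref{homs}) and the vanishing which follows them also hold for $Z=M_{v+1}$. Moreover, morphisms from $A\omega$ or $A\alpha$ to a module $W$ are given by $\omega W$ or $\alpha W$. Therefore
$$\End_A(U)^\op\simeq\left(\begin{array}{ccc}
k&(M_0,Y_{v+1})&(M_0,M_n)\\
0&(Y_{v+1},Y_{v+1})&(Y_{v+1},M_n)\\
0&0&k
\end{array}\right).$$
All the identifications are compatible with composition of $\Sigma$-morphisms, so this algebra is $A_{v+1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
The algebras $A_0,\dots,A_n$ are derived equivalent by Proposition \ref{step}. By Proposition \ref{nullA}, induction from $\Lambda_v$ to $A_v$ increases the amplitude of a non zero null complex by $v$ on the left and by $n-v$ on the right. Since $\Lambda_v$ has non zero null modules on both sides, (1) follows.

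For $v=0$, the same proposition shows that $\omega Z$ and $fZ$ are both non zero for every non zero null complex $Z$. Its cohomology is then not simple over the subalgebra $B_0$, so $Z$ is not a simple $A_0$-module. This proves (2).

It remains to construct $A'$. Put $A=A_0$, and let $a\in\omega Af=(M_0,M_0)$ be the identity of $M_0$. Left multiplication by $a$ is a bijection
$$fA(1-\omega)\longrightarrow\omega A(1-\omega),$$
since both spaces are $(M_0,Y_0)\oplus(M_0,M_n)$. Right multiplication by $a$ is a non zero map $\varphi$ from the one dimensional module $A\omega$ to $Af$. Hence $\varphi$ is injective, and every morphism $A\omega\to A(1-\omega)$ factors through it. Let $C$ be its cokernel. By Lemma \ref{exchange}, $U=A(1-\omega)\oplus C$ is a tilting module. We define $A'=\End_A(U)^\op$.

Let $S$ be a null simple $\Lambda_0$-module and let $Z=A\Lt_{B_0}S$. Since $R=f\Lambda_0$, this is a module, and multiplication by $a$ is a bijection $fZ\to\omega Z$. Consequently $\RHom_A(C,Z)=0$, and
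$$\RHom_A(U,Z)\simeq(1-\omega)Z=S.$$
This $A'$-module is simple, because the corner $\Lambda_0$ of $A'$ already acts irreducibly on it. It is null by Proposition \ref{basic}.

Finally, by Propositions \ref{basic} and \ref{nullA}, the null complexes of right $A'$-modules are the complexes $Z\Lt_AU$, where $Z=X\Lt_{B_0}A$ and $X\in\NN(\Lambda_0^\op)$. As $Z\omega$ is acyclic, $Z\Lt_AC\simeq Zf\simeq X$. Hence
$$Z\Lt_AU\simeq X\oplus X[n]\oplus X$$
as complexes of vector spaces, and $\mu(A'^{\,\op})=n$.
\hfill$\diamond$\bigskip

\begin{rema}
A tilting module of projective dimension at most one changes $\mu$ by at most one, since the associated equivalence and its inverse increase amplitudes by at most one. Each step of the sequence $A_0,\dots,A_n$ attains this bound on both sides.
\end{rema}

\section{\sf Examples}\label{examples}

We keep the assumption $(\ast)$, and we write $Y=Y_0$ and $\Lambda=\Lambda_0$.

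\subsection{\sf Repairing the generalized condition with new arrows}

Suppose that $k$ is algebraically closed. Replacing $\Lambda$ by its basic algebra, we may regard it as a bound quiver algebra. Add an isolated vertex, to get $B=\Lambda\times k$. Then add an arrow to this vertex from each vertex which carries a null simple $\Lambda$-module, with no new relations. The resulting algebra $A$ is finite dimensional, since a path contains at most one new arrow.

By Lemma \ref{nullLambda} and Theorem \ref{delete}, $A$ satisfies the generalized Nakayama condition and $B$ does not. Hence this condition, unlike the strong one, can be lost by deleting inert arrows.

\subsection{\sf Gorenstein projective bimodules}

Conjecture 7.2 of \cite{CM} states that if an algebra is Gorenstein projective as a bimodule over itself, then so is every derived equivalent algebra.

\begin{theo}\label{bimodule}
There are derived equivalent $k$-algebras $\Gamma$ and $\Gamma'$ such that $\Gamma$ is Gorenstein projective as a bimodule and $\Gamma'$ is not.
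\end{theo}

We recall two facts on an algebra $A$ with enveloping algebra $A^e$. First, $\Ext^i_{A^e}(A,A^e)\simeq\Ext^i_A(DA,A)$ for all $i$. Second, by the main theorem of \cite{CM}, $A$ has dominant dimension at least $m$ if and only if the bimodule $A$ is $m$-torsion-free. A module over $A^e$ is Gorenstein projective if and only if it is $m$-torsion-free for all $m$ and has no higher extensions with $A^e$. Therefore $A$ is Gorenstein projective as a bimodule if and only if its dominant dimension is infinite and $\Ext^i_A(DA,A)=0$ for all $i>0$.

The next lemma is essentially due to B.J. M\"uller \cite{MULLER}.

\begin{lemm}\label{muller}
Let $B$ be an algebra and let $X=B\oplus X'$ be a cogenerator with $\Ext_B^i(X,X)=0$ for all $i>0$. Then $E=\End_B(X)^\op$ has infinite dominant dimension, and there are isomorphisms of right $E$-modules
$$\Ext^i_E(DE,E)\simeq\Ext^i_B(D\Hom_B(X,B),X)\qquad(i\geq 0).$$
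\end{lemm}

\begin{proof}
Let $\varepsilon\in E$ be the idempotent of the summand $B$. The functor $\Hom_B(X,-)$ is right adjoint to the exact functor $Z\mapsto\varepsilon Z$, so it preserves injectives. It takes injective $B$-modules to projective $E$-modules, because $X$ is a cogenerator. By hypothesis it takes an injective resolution of $X$ to a resolution of $E$. This proves the first claim. By adjunction it also shows that $\Ext^i_E(Z,E)\simeq\Ext^i_B(\varepsilon Z,X)$, compatibly with the action of the endomorphisms of $X$. It remains to note that $\varepsilon DE=D(E\varepsilon)=D\Hom_B(X,B)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{bimodule}.}
We first apply Lemma \ref{muller} to the $\Sigma$-module $Y$. Since $D(Y,\Sigma)\simeq Y$, we obtain
$$\Ext^i_\Lambda(D\Lambda,\Lambda)=0\ \mbox{ for } i>0,\qquad \Hom_\Lambda(D\Lambda,\Lambda)\simeq\Lambda$$
as right $\Lambda$-modules. For the second formula see also \cite{FK}.

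Thus the lemma applies to the $\Lambda$-module $X=\Lambda\oplus D\Lambda$, and $\Gamma=\End_\Lambda(X)^\op$ has infinite dominant dimension. Moreover $\Hom_\Lambda(X,\Lambda)\simeq\Lambda\oplus\Lambda$ as a right module, so that
$$\Ext^i_\Gamma(D\Gamma,\Gamma)\simeq\Ext^i_\Lambda(D\Lambda\oplus D\Lambda,X)=0\qquad(i>0).$$
Hence $\Gamma$ is Gorenstein projective as a bimodule.

Let $H=\Hom_\Lambda(X,-)$, which is fully faithful on $\add\,X$. We have $\Gamma=P'\oplus P''$, where $P'=H(\Lambda e\oplus D\Lambda)$ and $P''=H(\Lambda f)$. Apply $H$ to the monomorphism $\Lambda f\to(Y,I_0)$ of (\ref{left}). We get an exact sequence
\begin{equation}\label{nonsplit}
0\to P''\to P\to C\to 0
\end{equation}
with $P\in\add\,P'$. It does not split, since $M\to I_0$ does not. As the $\Lambda$-module $\Lambda e\oplus D\Lambda$ is injective, Lemma \ref{exchange} shows that $U=P'\oplus C$ is a tilting module. Let $\Gamma'=\End_\Gamma(U)^\op$ and $\Phi=\RHom_\Gamma(U,-)$.

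Consider the Nakayama functor $\nu=D\Gamma\Lt_\Gamma-$, which is fully faithful on perfect complexes. For $U'\in\add\,U$ we have $\Phi(\nu U')\simeq D\RHom_\Gamma(U',U)$, which is an injective $\Gamma'$-module. On the other hand
$$\nu P''\simeq D\Hom_\Lambda(\Lambda f,X)\simeq H(D(f\Lambda))\in\add\,P',$$
so $\Phi(\nu P'')$ is a projective $\Gamma'$-module. Applying $\Phi\nu$ to (\ref{nonsplit}) therefore yields a non split exact sequence of $\Gamma'$-modules
\begin{equation}\label{last}
0\to\Phi(\nu P'')\to\Phi(\nu P)\to\Phi(\nu C)\to 0
\end{equation}
whose first term is projective and whose other terms are injective. Hence $\Ext^1_{\Gamma'}(D\Gamma',\Gamma')\neq 0$, and $\Gamma'$ is not Gorenstein projective as a bimodule.
\hfill$\diamond$

\begin{rema}
The algebra $\Gamma$ is not selfinjective, because (\ref{nonsplit}) does not split. So it violates Tachikawa's first conjecture, whereas $\Gamma'$ does not. Furthermore, by (\ref{last}), $\Gamma'$ has a projective module of injective dimension one. Its first cosyzygy is injective and not projective, so $\Gamma'$ has dominant dimension at most one. Thus the pair also contradicts the derived invariance of infinite dominant dimension, conjectured in \cite[Section 5.2]{CX}.
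\end{rema}

\end{document}
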